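\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rm}{\mathbb{R}_{\max}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Rank}{Rank}

\begin{document}
\title[Half-spaces and max-plus best approximation]{The number of half-spaces needed for best approximation in max-plus semimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For integer data, the projection method of Akian, Gaubert, Ni\c{t}ic\u{a} and Singer finds a nearest point in a subsemimodule of $\Rm^n$ after using at most $nD$ separating half-spaces, where $D$ bounds the distance in Hilbert's projective metric. We show that $O(n^2\log(D+1))$ half-spaces suffice, however many inequalities define the semimodule. For deterministic algorithms this order is optimal when $D\ge n^{1+\varepsilon}$, and the order $nD$ is optimal when $D<n$. We also compute the nearest point from a separation oracle in quasi-polynomial time, and in polynomial time when the half-spaces have bounded support.
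\end{abstract}
\maketitle

\section{Introduction}

The \emph{max-plus semiring} $\Rm$ is the set $\R\cup\{-\infty\}$, with $\max$ in the role of the sum and $+$ in the role of the product. A \emph{subsemimodule} of $\Rm^n$ is a nonempty set $V$ which is stable under entrywise maximum and under the maps $x\mapsto x+\lambda$ adding a scalar $\lambda\in\Rm$ to every entry. The basic examples are the \emph{half-spaces}
\begin{equation}\label{e-half}
H=\{h\in\Rm^n\mid ah\ge bh\},\qquad ah:=\max_{j\in[n]}(a_j+h_j),
\end{equation}
where $a,b$ are row vectors over $\Rm$ and $[n]:=\{1,\dots,n\}$. Hilbert's projective distance between two finite vectors is
\[
d(x,y)=\max_j(x_j-y_j)-\min_j(x_j-y_j).
\]
For $u\in\R^n$, we write $d(u,V)$ for the infimum of $d(u,v)$ over the finite vectors $v\in V$. If $V$ is an intersection of half-spaces and contains a finite vector, this infimum is attained at the \emph{canonical projection}
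\[
P_V(u):=\max\{v\in V\mid v\le u\};
\]
see \cite{CGQ} and \cite[Section 4]{AGNS}.

Akian, Gaubert, Ni\c{t}ic\u{a} and Singer found closed formulas for $P_H(u)$ and $d(u,H)$ when $H$ is one half-space \cite[Section 5]{AGNS}. With the cyclic projections of \cite{GS}, this gave them an algorithm for intersections of half-spaces. For integer data, they proved that it reaches $P_V(u)$ within $n\,d(u,V)$ cycles \cite[Theorems 8.2 and 8.3]{AGNS}. Their argument gives the same bound for the number of projections that move the current point. Such a method only needs one violated half-space at a time. We ask how many half-spaces the best algorithm needs.

A \emph{separation oracle} for $V$ receives $x\in\Rm^n$ and either confirms that $x\in V$, or returns a half-space $H\supset V$ with $x\notin H$. The algorithm has no control over the choice of $H$. Call $V$ \emph{integral} if it is the intersection of a family, possibly infinite, of half-spaces with coefficients in $\Z\cup\{-\infty\}$. For integers $n\ge2$ and $D\ge1$, let $N(n,D)$ be the least number of oracle calls with which a deterministic algorithm can compute $P_V(u)$, in the worst case over all integral $V$, all $u\in\Z^n$ with $d(u,V)\le D$, and all separation oracles for $V$. The argument of \cite{AGNS} gives $N(n,D)\le nD$. Our main result is
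\begin{equation}\label{e-main}
N(n,D)=
\begin{cases}
\Theta(nD)&\text{if }D<n,\\
\Theta(n^2\log D)&\text{if }D\ge n^{1+\varepsilon},
\end{cases}
\end{equation}
for every fixed $\varepsilon>0$. Moreover, for all $n$ and $D$,
\begin{equation}\label{e-const}
\tfrac12(n-1)^2\ln(D+1)-\tfrac52n^2\ln n\le N(n,D)\le n(n-1)\ln(D+1)+n\ln n+1 .
\end{equation}
In ordinary convexity the corresponding complexity is linear in the dimension, times a logarithm of the accuracy \cite{NY}. Here it is quadratic.

Let us compare this with the work done since \cite{AGNS}. Finite systems of max-plus inequalities are equivalent to mean payoff games \cite{AGG}, and can be solved by computing fixed points of contractions in the sup norm. Chen, Li and Yannakakis showed that an $\epsilon$-fixed point of such a map can be found with $O(n\log(1/\epsilon))$ evaluations \cite{CLY}. Quasi-polynomial time was reached in \cite{OAI} for games and in \cite{SF} for contractions. Polynomial time was then reached by OpenAI's method of extremal prices, for which we refer to the accounts and refinements in \cite{LXF,Com}.

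These methods use, at each trial point, the direction in which \emph{every} coordinate is moved. For a system of inequalities this information is obtained by reading all the inequalities. A separating half-space may give information on only one coordinate, and a second call may return the same half-space. So these methods do not bound $N(n,D)$, and I know of no earlier bound for it that is sublinear in $D$. Our results apply to semimodules given implicitly, as the ellipsoid method does in ordinary convexity \cite{GLS}. They do not improve the running time for an explicitly listed system.

The paper is arranged in the following way.

In Section~\ref{s-prel} we reduce best approximation to the problem of covering a finite set by sectors. The reduction also covers semimodules that are not integral, and the case where $D$ is unknown.

In Section~\ref{s-upper} we prove the upper bounds by querying tropical medians. This is the analogue for sectors of the balanced points of \cite{CLY}.

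In Section~\ref{s-lower} we prove the lower bounds. They hold even when $V$ is known to be generated by a single vector.

In Sections~\ref{s-quasi} and~\ref{s-sparse} we turn to the time spent between oracle calls. With $L=O(\log(nD))$, we obtain time $2^{O(\log^2(nL))}$ for an arbitrary oracle, and time $(nL)^{O(k)}$ when the vectors $a$ in \eqref{e-half} have at most $k$ finite entries. The final remark lists what is left open.

\section{Notations and preliminaries}\label{s-prel}

\subsection{Half-spaces and sectors}

For $x\in\R^n$ and $i\in[n]$, the $i$th closed \emph{sector} with apex $x$ is \cite{Jos}
\[
S_i(x):=\{v\in\R^n\mid v_i-x_i\ge v_j-x_j\text{ for all }j\in[n]\}.
\]
It is invariant under the addition of a real scalar. We write $\Supp a$ for the set of indices $j$ with $a_j>-\infty$.

\begin{lemma}\label{l-index}
Let $H$ be the half-space \eqref{e-half}, let $x\in\R^n\setminus H$, and choose $i$ with $b_i+x_i=bx$. For every $v\in H\cap\R^n$ there is $j\in\Supp a$ such that $v_j-x_j>v_i-x_i$. In particular $H\cap S_i(x)=\emptyset$.
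\end{lemma}

\begin{proof}
Since $bx>ax$, the entry $b_i$ is finite. Choose $j$ with $a_j+v_j=av$. Then $a_j+v_j\ge b_i+v_i$, so $a_j$ is finite. Also $a_j+x_j\le ax<b_i+x_i$. Subtracting gives the claim.
\end{proof}

We call $i$ the \emph{index} of the answer $H$. Our running times count bit operations outside the oracle, and the extraction of $i$ and $\Supp a$ is regarded as part of the call.

\subsection{Integer points}

After a translation we may assume $u=0$, and we do so from now on. Put
\[
W_D:=\{w\in\Z^n\mid \max_jw_j=0,\ \min_jw_j\ge-D\}.
\]
Every vector of $W_D$ has a zero entry, so $|W_D|\le n(D+1)^{n-1}$.

Let $V$ be any subsemimodule meeting $\Z^n$. The set $\{v\in V\cap\Z^n\mid v\le0\}$ is nonempty and stable under maximum, and each coordinate attains its largest value on it. Hence it has a greatest element, denoted by $w_V$. We have $\max_j(w_V)_j=0$, since otherwise $w_V+1$ would be in the same set. Thus $V$ meets $W_D$ if and only if $w_V\in W_D$.

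\begin{lemma}\label{l-int}
If $V$ is integral and $d(0,V)\le D$, then $P_V(0)=w_V\in W_D$.
\end{lemma}

\begin{proof}
Let $p=P_V(0)$, which is a finite vector. Rounding all entries up preserves every half-space with integer coefficients. So $\lceil p\rceil\in V$ and $p\le\lceil p\rceil\le0$. Hence $p=\lceil p\rceil=w_V$, and $d(0,p)=d(0,V)\le D$.
\end{proof}

\subsection{Reduction to a covering problem}

\begin{definition}
A \emph{covering strategy} is a deterministic procedure that proposes points $x^1,x^2,\ldots\in\Z^n$, receives an index $i_t\in[n]$ after proposing $x^t$, and, whatever these indices are, stops with
\[
W_D\subset\bigcup_tS_{i_t}(x^t).
\]
\end{definition}

\begin{proposition}\label{p-cover}
A covering strategy yields an algorithm which, for any subsemimodule $V$ with a separation oracle, returns $w_V$ if $V\cap W_D\ne\emptyset$, and otherwise reports that this intersection is empty. The algorithm makes one oracle call and $O(n)$ additional arithmetic operations per proposed point.
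\end{proposition}

\begin{proof}
Submit each proposed point $x$ to the oracle. If $x\notin V$, give the index of the answer to the strategy. If $x\in V$, give it an index $i$ maximizing $x_i$, put $\bar x:=x-x_i$, and record $\bar x$ if it belongs to $W_D$. Return the maximum of the recorded vectors, if there are any.

All recorded vectors lie in $V\cap W_D$. So it suffices to show that $w_V$ is recorded when this set is nonempty. In that case $w_V$ lies in one of the sectors $S_i(x)$ of the covering. By Lemma~\ref{l-index}, this $x$ was accepted by the oracle. Therefore $\bar x\le w_V\le0$ and $\bar x_i=0$. The vector $w_V-\bar x$ is thus nonnegative and vanishes at $i$. It also attains its maximum at $i$, so it is zero.
\end{proof}

\begin{remark}\label{r-gen}
\emph{a)} The bound $D$ need not be known. One tries $D+1=2,4,16,256,\ldots$ until a vector is returned. Since $\ln(D+1)$ doubles at each trial, the bound $O(n^2\log(D+1))$ and the running times below keep their form.

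\emph{b)} For real data one gets a guarantee of the type of weak optimization in \cite{GLS}. Suppose that $V$ contains the Hilbert ball of radius $1$ around $v$, normalized by $\max_jv_j=0$. This ball contains $\lceil v\rceil$, so $v\le w_V\le0$ and $d(0,w_V)\le d(0,v)$. After rescaling, our algorithms therefore find a point of $V$ that is at least as close to $u$ as every point whose ball of radius $\epsilon$ lies in $V$, provided such a point exists. The role of $D$ is then played by the distance to such a point, divided by $\epsilon$.
\end{remark}

\section{An upper bound for the number of separating half-spaces}\label{s-upper}

The following lemma is an integer form of the even splitting property of tropical medians, due to Com\u{a}neci and Joswig \cite{CJ}. We include its short proof.

\begin{lemma}\label{l-median}
For every finite set $C\subset\Z^n$ there is $x\in\Z^n$ such that $|C\cap S_i(x)|\ge|C|/n$ for all $i\in[n]$.
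\end{lemma}

\begin{proof}
The function
\[
\Phi(x):=\sum_{w\in C}\Big(n\max_j(w_j-x_j)-\sum_j(w_j-x_j)\Big)
\]
takes nonnegative integer values on $\Z^n$, so it has a minimizer $x$. Decrease $x_i$ by one. As all entries are integers, $\max_j(w_j-x_j)$ increases by one if $w\in S_i(x)$, and is unchanged otherwise. So $\Phi$ changes by $n|C\cap S_i(x)|-|C|$, which must be nonnegative.
\end{proof}

\begin{theorem}\label{t-upper}
There is a covering strategy that proposes at most
\[
n(n-1)\ln(D+1)+n\ln n+1
\]
points. Hence $N(n,D)$ is at most this number. Also $N(n,D)\le(n-1)D$.
\end{theorem}

\begin{proof}
Let $C$ be the set of vectors of $W_D$ not yet covered. While $C\ne\emptyset$, propose the point given by Lemma~\ref{l-median}. Any answer multiplies $|C|$ by at most $1-1/n\le e^{-1/n}$. If a $t$th point is proposed, then $1\le|W_D|e^{-(t-1)/n}$, so $t\le1+n\ln|W_D|$. This proves the first assertion. The second follows from Proposition~\ref{p-cover} and Lemma~\ref{l-int}.

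The last bound is the descent argument of \cite{AGNS}. Start from $x=0\ge w_V$. If $x\in V$, then $x=w_V$. Otherwise, by Lemma~\ref{l-index}, the index $i$ of the answer satisfies $(w_V)_i<x_i$, and we decrease $x_i$ by one. The sum of the entries of $x-w_V$ is initially at most $(n-1)D$, so $x=w_V$ after at most this many calls.
\end{proof}

\begin{example}
Let $V\subset\Rm^3$ be defined by $h_1\le\max(h_3,h_2-1)$ and $h_2\le h_1$, and let $u=(D,D,0)$. This is the homogeneous form of the last example in \cite{AGNS}, on which cyclic projections need $D$ cycles. Theorem~\ref{t-upper} finds $P_V(u)=0$ with fewer than $6\ln(D+1)+5$ calls.
\end{example}

\section{Lower bounds for the number of separating half-spaces}\label{s-lower}

We shall describe adversaries that answer each point $x\in\R^n$ by an index $i$. A vector \emph{survives} if it lies in none of the resulting sectors $S_i(x)$.

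\begin{lemma}\label{l-adv}
Suppose an adversary can ensure that two distinct vectors of $W_D$ survive whenever fewer than $B$ points have been submitted. Then $N(n,D)\ge B$.
\end{lemma}

\begin{proof}
If the adversary answers a finite query $x$ by $i$, return the half-space
\[
\Big\{h\;\Big|\;h_i\le\max_{j\ne i}\big(h_j+\lceil x_i-x_j\rceil-1\big)\Big\}.
\]
It excludes $x$ and contains every integer vector outside $S_i(x)$. If a query has $x_i$ finite and $x_j=-\infty$, return $\{h\mid h_i\le h_j+D\}$. Accept the vector with all entries $-\infty$, and answer a repeated query as before.

For every survivor $w\in W_D$, these answers are valid for
\[
V_w:=\{w+\lambda\mid\lambda\in\Rm\}=\{h\mid h_i\le h_j+w_i-w_j\text{ for all }i,j\}.
\]
This semimodule is integral, $P_{V_w}(0)=w$, and $d(0,V_w)\le D$. So a correct algorithm cannot stop while two vectors survive.
\end{proof}

For small distances, the descent bound is sharp within a factor of two.

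\begin{theorem}\label{t-small}
Let $r:=\min(D,n-1)$. Then
\[
N(n,D)\ge rn-\frac{r(r+1)}2\ge\frac{rn}2 .
\]
\end{theorem}

\begin{proof}
To distinct indices $j_1,\dots,j_r$ associate the vector $w\in W_D$ with $w_{j_l}=1-l$ for $l\in[r]$ and all other entries equal to $-r$. The adversary fixes these indices in $r$ rounds.

Round $l$ starts with $E=F=[n]\setminus\{j_1,\dots,j_{l-1}\}$. A point $x$ is answered by an index $i$ maximizing $x_i$ over $F$, and $i$ is removed from $E$ if it is still there. When $E$ has one element left, this element becomes $j_l$ and the round ends.

Consider any choice of the indices not yet fixed in which the index of the current round is taken from $E$. For an answer $i$ given to $x$ in any round $l$ so far, we have $w_{j_l}>w_i$ and $x_{j_l}\le x_i$. Hence $w\notin S_i(x)$, and $w$ survives. As $|E|\ge2$ during a round, two vectors survive until round $r$ ends. Round $l$ takes at least $n-l$ queries. Summing over $l$ and applying Lemma~\ref{l-adv} gives the result.
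\end{proof}

For large distances one would like to reverse the count in Theorem~\ref{t-upper}, by always choosing a sector that contains at most a fraction $1/n$ of the survivors. Such a sector need not exist, because closed sectors overlap and the algorithm can create ties on purpose. Our adversary responds to frequent ties by making some of them permanent. This is similar in spirit to the restoration of density in \cite{GPW}.

\begin{theorem}\label{t-large}
For every integer $s$ with $1\le s<n$,
\begin{equation}\label{e-large}
N(n,D)\ge\frac1{2s}\Big((n-s)^2\ln(D+1)-\Big(1+\frac4s\Big)n^2\ln n\Big).
\end{equation}
\end{theorem}

\begin{proof}
Put $\ell:=\ln(D+1)$, $\eta:=1/(4n^2)$ and $c:=(s+4)\ln n$. The adversary keeps a nonempty set $C$ of survivors and a partition of $[n]$ into $m$ blocks, such that $w_i-w_j$ is constant on $C$ whenever $i,j$ are in the same block. Initially $C=\{w\in W_D\mid w_1=0\}$ and the blocks are singletons.

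A vector of $C$ is determined by one entry in each block not containing $1$. Therefore
\begin{equation}\label{e-g}
g:=\ln|C|-(s-1)\ell\le(m-s)\ell .
\end{equation}
Initially $g=(n-s)\ell$. We describe the adversary as long as $g>0$, which implies $|C|\ge2$ and $m>s$. Given a query $x$, say that a block \emph{leads} for $w$ if it contains an index $i$ with $w\in S_i(x)$.

\emph{Merging.} Suppose that more than $\eta|C|$ vectors of $C$ have at least $s+1$ leading blocks. Then some $s+1$ blocks all lead for at least $\eta|C|/\binom n{s+1}$ vectors. Replace $C$ by the set of these vectors, and merge these blocks.

The condition on differences is preserved. Indeed, in each old block one can choose an index maximizing $w_i-x_i$ independently of $w\in C$. The indices chosen in the merged blocks satisfy $w_i-w_j=x_i-x_j$ on the new set $C$. A merge lowers $m$ by $s$, and lowers $g$ by at most
\[
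\ln\Big(4n^2\binom n{s+1}\Big)\le\ln(2n^{s+3})\le c .
\]
The adversary repeats this step as long as it applies.

\emph{Answering.} Now the average number of leading blocks over $C$ is at most $s+\eta m$. So some block leads for at most a fraction $s/m+\eta$ of $C$. Answer with any index of this block, and delete from $C$ the vectors for which the block leads. The remaining vectors survive. With $\sigma:=s/(m-s)$ we have
\[
1-\frac sm-e^{-\sigma}\ge\frac1{1+\sigma}-\frac1{1+\sigma+\sigma^2/2}
\ge\frac{\sigma^2}{2(1+\sigma)^3}=\frac{s^2(m-s)}{2m^3}\ge\eta ,
\]
where the last step uses $s(m-s)\ge m-1\ge m/2$. Hence an answer lowers $g$ by at most $s/(m-s)$.

\emph{Counting.} Let $G:=\max(g,0)^2$. By \eqref{e-g}, a step that starts with $m$ blocks and lowers $g$ by $\delta$ lowers $G$ by at most $2(m-s)\ell\delta$. So each answer lowers $G$ by at most $2s\ell$. The $k$th merge of the whole process starts with $m-s=n-ks$. So all the merges together lower $G$ by at most
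\[
2c\ell\sum_{k\ge1}\max(n-ks,0)\le\frac{c\ell n^2}{s}.
\]
Consequently, at any moment when at most $t$ answers have been given,
\[
G\ge(n-s)^2\ell^2-\frac{c\ell n^2}s-2s\ell t .
\]
This is positive if $t$ is less than the right-hand side of \eqref{e-large}. For such $t$, induction on the steps shows that $g$ stays positive throughout the first $t$ queries. Lemma~\ref{l-adv} completes the proof.
\end{proof}

\begin{corollary}\label{c-main}
The estimates \eqref{e-main} and \eqref{e-const} hold. In the second case of \eqref{e-main}, the lower constant depends on $\varepsilon$.
\end{corollary}

\begin{proof}
All the upper bounds are in Theorem~\ref{t-upper}. The lower bound for $D<n$ is Theorem~\ref{t-small}, and the one in \eqref{e-const} is Theorem~\ref{t-large} with $s=1$.

Let $D\ge n^{1+\varepsilon}$. Fix an integer $s>4/\varepsilon$ and put $\theta:=(1+4/s)/(1+\varepsilon)<1$. For $n>s$, \eqref{e-large} gives
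\[
N(n,D)\ge\frac{(1-s/n)^2-\theta}{2s}\,n^2\ln(D+1).
\]
The fraction is at least $(1-\theta)/(4s)$ once $n$ exceeds a bound depending only on $\varepsilon$. For each of the finitely many other values of $n$, \eqref{e-const} and $N(n,D)\ge1$ give $N(n,D)=\Omega(\log D)$.
\end{proof}

\section{A quasi-polynomial algorithm for arbitrary semimodules}\label{s-quasi}

The strategy of Theorem~\ref{t-upper} computes medians of exponentially large sets. We now give a covering strategy that uses more calls and runs in quasi-polynomial time. Set
\[
L:=\lceil\log_2(1+n^2D)\rceil,\qquad q:=2\lceil\log_2(3n^2L)\rceil,\qquad T:=3n^2qL .
\]
Since $2^{q/2}\ge3n^2L$ and $2^{q/2}>q$, we have $2^q>T$. For $v,y\in\Z^n$ and $i\in[n]$, put
\[
\rho(v,y,i):=\big|\{j\in[n]\mid v_j-y_j>v_i-y_i\}\big| .
\]
Thus $v\notin S_i(y)$ means $\rho(v,y,i)\ge1$. We shall double this lower bound repeatedly, until it reaches the impossible value $n$.

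Three ingredients come from the method of extremal prices, as presented in \cite{LXF,Com}: a recursion of logarithmic depth, guesses of a few coordinates of the unknown vector, and the choice of trial points by minimizing a weighted sum over these guesses. That method updates its weights from a full vector of signs. The procedure below is built to work from a single index.

\subsection{The recursive procedure}

Let $r:=\lceil\log_2n\rceil$. For $0\le l\le r$ and an integer vector $y\in[0,(r-l)D]^n$, we define a procedure $\Rank_l(y)$ that returns an index. The procedure $\Rank_0(y)$ proposes $y$ and returns the index received.

For $l\ge1$, let $M:=\max_jy_j+D$. Let $Z$ be the set of vectors $z\in\Rm^n$ with at most $q$ finite entries, each finite entry $z_j$ being an integer with $y_j<z_j\le M$. The vector with no finite entry belongs to $Z$. As $M\le nD$, we have $|Z|\le(1+n^2D)^q\le2^{qL}$. Put
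\[
f(z,x):=\max\Big(0,\ \max_j(z_j-x_j)\Big).
\]
The procedure $\Rank_l(y)$ starts with $E_1=\dots=E_n=Z$. While all these sets are nonempty, it performs the following round.
\begin{enumerate}
\item Let $\mu(z):=\sum_{i:\,z\in E_i}1/|E_i|$. Find a minimizer $x$ of
\begin{equation}\label{e-F}
F(x):=\sum_{z\in Z}\mu(z)f(z,x)+\frac1{2n}\sum_jx_j
\end{equation}
over the integer vectors with $y_j\le x_j\le M$ for all $j$.
\item Let $j:=\Rank_{l-1}(x)$.
\item If $x_j>y_j$, delete from every $E_i$ the vectors $z$ with $z_j-x_j=f(z,x)$. If $x_j=y_j$, delete from $E_j$ the vectors $z$ with $f(z,x)=0$.
\end{enumerate}
When some $E_i$ becomes empty, the procedure returns such an index $i$.

\begin{lemma}\label{l-rounds}
For $l\ge1$, a call of $\Rank_l$ performs at most $T$ rounds.
\end{lemma}

\begin{proof}
We show that each round multiplies $\prod_i|E_i|$ by at most $e^{-1/(2n)}$.

Suppose $x_j>y_j$. Decreasing $x_j$ by one increases $f(z,x)$ by one if $z_j-x_j=f(z,x)$, and leaves it unchanged otherwise. By the minimality of $x$, the vectors of the first kind have total $\mu$-weight at least $1/(2n)$. This weight is the sum over $i$ of the fractions deleted from $E_i$. The claim follows from $1-t\le e^{-t}$.

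Suppose $x_j=y_j$. Increase by one all the entries of $x$ that are less than $M$. Since no entry of $z\in Z$ exceeds $M$, this lowers every positive value $f(z,x)$ by one. It raises the last term of \eqref{e-F} by at most $1/2$. So the vectors with $f(z,x)>0$ have total weight at most $1/2$. Each vector of $E_j$ has weight at least $1/|E_j|$, so at least half of $E_j$ is deleted. The claim follows again.

Before the last round the product is at least $1$. Hence the number of rounds is at most $1+2n^2\ln|Z|\le T$.
\end{proof}

\begin{lemma}\label{l-rank}
Suppose that $\Rank_l(y)$ returns $i$. Let $v\in\Z^n$ satisfy $d(0,v)\le D$ and lie in none of the sectors produced during this call. Then $\rho(v,y,i)\ge2^l$.
\end{lemma}

\begin{proof}
We use induction on $l$. The case $l=0$ is the definition of a sector. Let $l\ge1$ and assume $\rho(v,y,i)<2^l$. After adding an integer to $v$, we may assume $v_i=y_i$. Then all entries of $v$ are at most $M$, and the set $U:=\{k\mid v_k>y_k\}$ has fewer than $2^l$ elements.

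Call a round, with point $x$ and index $j$, \emph{relevant} if $v_j\ge x_j$. For a relevant round let
\[
R:=\{k\mid v_k-x_k>v_j-x_j\}.
\]
We have $R\subset U$ because $x\ge y$. By induction, $|R|\ge2^{l-1}>|U|/2$. So in any nonempty collection of these sets, some element of $U$ belongs to more than half of them. There are at most $T<2^q$ relevant rounds. Choosing such elements successively gives a set $A\subset U$, with $|A|\le q$, that meets every $R$.

Let $z$ agree with $v$ on $A$ and be $-\infty$ elsewhere. Then $z\in Z$, and in every relevant round
\begin{equation}\label{e-keep}
f(z,x)>v_j-x_j\ge0 .
\end{equation}
We claim that $z$ is never deleted from $E_i$. A deletion by the first rule requires $z_j-x_j=f(z,x)\ge0$. Then $z_j=v_j$ and the round is relevant, contradicting \eqref{e-keep}. A deletion from $E_i$ by the second rule requires $j=i$, $x_i=y_i=v_i$ and $f(z,x)=0$. Again the round is relevant, contradicting \eqref{e-keep}. So $E_i$ never becomes empty, and $i$ cannot be returned.
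\end{proof}

\subsection{The cost of a round}

The sets $E_i$ are stored implicitly, through the pairs $(x,j)$ of the preceding rounds. We use the following result \cite[Chapter 7 and Section 10.3]{Mur}. Suppose an integer-valued function $F$ on the integer points of a box is $L^\natural$-convex, that is,
\begin{equation}\label{e-mid}
F(x)+F(x')\ge F\big(\lceil\tfrac{x+x'}2\rceil\big)+F\big(\lfloor\tfrac{x+x'}2\rfloor\big)
\quad\text{for all }x,x'.
\end{equation}
Then it can be minimized with a number of evaluations and bit operations polynomial in the dimension and in the bit lengths of the box and of the values.

\begin{lemma}\label{l-cost}
Apart from its recursive call, a round can be carried out in $(nL)^{O(q)}$ bit operations.
\end{lemma}

\begin{proof}
Put $\alpha:=(f(z,x)+f(z,x'))/2$. The values of $f(z,\cdot)$ at the two rounded midpoints in \eqref{e-mid} are at most $\lfloor\alpha\rfloor$ and $\lceil\alpha\rceil$, respectively, and these add up to $2\alpha$. So the function \eqref{e-F} satisfies \eqref{e-mid}. After multiplication by $2n\prod_i|E_i|$, its values are integers of $O(nqL)$ bits. It therefore suffices to compute $|E_i|$ and $\sum_{z\in E_i}f(z,x)$, for a given $x$, in time $(nL)^{O(q)}$.

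Fix the support $A$ of $z$; there are at most $(n+1)^q$ choices. Give every vector an extra coordinate, of index $0$ and value $0$. Consider the signs of
\[
(z_k-z_{k'})-(\xi_k-\xi_{k'}),\qquad k,k'\in A\cup\{0\},
\]
where $\xi$ is $x$ or the point of a preceding round. These signs determine whether $z\in E_i$, and which term attains the maximum in $f(z,x)$. They come from $m=O(Tq^2)$ hyperplanes in dimension at most $q$, so at most $(2m+1)^q$ sign patterns occur. On integer vectors, each pattern is a system of constraints $z_k-z_{k'}\le c$ with $c\in\Z$, and so are the bounds defining $Z$. The patterns that occur can be listed by adding one hyperplane at a time and testing feasibility by shortest paths.

It remains to sum an affine function over the integer solutions of such a system. We eliminate the variables in turn, as in \cite{LXF}. One variable has at most $q$ lower bounds and $q$ upper bounds, each of the form $z_k+c$. Split into at most $q^2$ cases according to the first largest lower bound and the first smallest upper bound, and require the former not to exceed the latter. These conditions are again difference constraints on the other variables. In each case the formulas for sums of powers give a polynomial in the other variables, whose degree has grown by at most one.

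Altogether there are $q^{O(q)}$ cases. The polynomials have at most $q$ variables and degree at most $q+1$, hence $2^{O(q)}$ coefficients, of bit length polynomial in $q$ and $L$. Since $q$ and $T$ are polynomial in $nL$, the total time is $(nL)^{O(q)}$.
\end{proof}

\begin{theorem}\label{t-quasi}
Let $V$ be a subsemimodule of $\Rm^n$ given by a separation oracle. A deterministic algorithm computes $w_V$, or reports that $V\cap W_D=\emptyset$, with $(nL)^{O(\log n)}$ oracle calls and $2^{O(\log^2(nL))}$ bit operations. In particular, it computes $P_V(0)$ and $d(0,V)$ when $V$ is integral and $d(0,V)\le D$.
\end{theorem}

\begin{proof}
Run $\Rank_r(0)$. Since $\rho(v,0,i)\le n-1<2^r$ for all $v$ and $i$, Lemma~\ref{l-rank} shows that every vector of $W_D$ lies in one of the sectors produced. So this is a covering strategy. By Lemma~\ref{l-rounds} it proposes at most $T^r=(nL)^{O(\log n)}$ points and performs at most $rT^r$ rounds. Now apply Lemma~\ref{l-cost}, with $q=O(\log(nL))$, and then Proposition~\ref{p-cover} and Lemma~\ref{l-int}.
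\end{proof}

\section{A polynomial algorithm for half-spaces of bounded support}\label{s-sparse}

Assume now that every half-space \eqref{e-half} returned by the oracle satisfies $|\Supp a|\le k$, where $1\le k\le n$. The vector $b$ is unrestricted. Already for $k=2$ this allows semimodules that are not polyhedral, such as
\[
\{h\mid h_1\le(h_2+h_3)/2\}=\bigcap_{t\in\R}\{h\mid h_1\le\max(h_2+t,h_3-t)\}.
\]
We shall use two known results.

The first is the max-plus Helly theorem \cite{GS}. If finitely many subsemimodules of $\Rm^n$ have only the vector $(-\infty,\dots,-\infty)$ in common, then the same holds for some subfamily of at most $n$ of them.

The second is that a deterministic polynomial time algorithm, given finitely many half-spaces with coefficients in $\Z\cup\{-\infty\}$, finds a point of $\Z^n$ in their intersection or reports that the intersection has no finite vector. Indeed, by \cite{AGG} the existence of a finite vector is decided by the values of a mean payoff game. An optimal positional strategy selects one term of $ah$ in each inequality, which leaves a system of integer difference constraints. Values and optimal positional strategies are computable in polynomial time by the theorem of OpenAI mentioned in the introduction; see \cite[Theorem 1]{Com}.

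\begin{theorem}\label{t-sparse}
Under the above assumption, a deterministic algorithm computes $w_V$, or reports that $V\cap W_D=\emptyset$, with $(nL)^{O(k)}$ oracle calls and bit operations.
\end{theorem}

\begin{proof}
It is enough to decide whether $V$ meets $W_D$. Indeed, suppose that it does, and let $0\le c\le D$ be an integer. Then $(w_V)_i\ge-c$ if and only if $V\cap\{h\mid h_j\le h_i+c\text{ for all }j\}$ meets $W_D$. This semimodule has an oracle of the same kind, so each entry of $w_V$ can be found by bisection.

Let $B:=\{h\mid h_i\le h_j+D\text{ for all }i,j\}$. Every vector of $B$ other than $(-\infty,\dots,-\infty)$ is finite. For each ordered pair $i\ne j$ we keep a set of integers $Q_{ij}$, initially $\{-D-1,D\}$. A \emph{gap} of $Q_{ij}$ is the open interval between two consecutive elements.

The algorithm works in phases. A phase starts with an empty list of half-spaces. It repeatedly finds an integer point $x$ in $B$ and in all the listed half-spaces, and submits $x$ to the oracle. If $x\in V$, then $x-\max_jx_j\in V\cap W_D$ and we stop. Otherwise let $i$ be the index of the answer and $J:=\Supp a\setminus\{i\}$. By Lemma~\ref{l-index}, every $v\in V\cap\Z^n$ satisfies
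\begin{equation}\label{e-clause}
v_i-v_j\le c_j:=x_i-x_j-1\quad\text{for some }j\in J .
\end{equation}
If $J=\emptyset$, we report that $V\cap W_D=\emptyset$. Otherwise, noting that $-D-1\le c_j<D$, let $c_j^-\le c_j<c_j^+$ be consecutive elements of $Q_{ij}$. We add to the list the rounded half-space
\begin{equation}\label{e-round}
\Big\{h\;\Big|\;h_i\le\max_{j\in J}(h_j+c_j^-)\Big\}.
\end{equation}
It excludes $x$, but it need not contain $V$.

The phase ends when $B$ and the listed half-spaces have no finite vector in common. By trying to delete the half-spaces one at a time, we then extract a minimal sublist with this property. By the Helly theorem, applied to the intersections of these half-spaces with $B$, the sublist has at most $n$ members. For each member and each $j\in J$, we insert $\lfloor(c_j^-+c_j^+)/2\rfloor$ into $Q_{ij}$. After $n^2L$ complete phases we report that $V\cap W_D=\emptyset$.

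To justify this report, suppose $v\in V\cap W_D$. In each complete phase, $v$ violates some member \eqref{e-round} of the minimal sublist and satisfies the corresponding condition \eqref{e-clause}. So $c_j^-<v_i-v_j<c_j^+$ for some $j\in J$. Thus, for some pair $(i,j)$, a gap containing $v_i-v_j$ is bisected. Bisection turns a gap of length $\lambda$ into gaps of length at most $\lceil\lambda/2\rceil$, and a gap of length $1$ contains no integer. So this happens at most $\lceil\log_2(2D+1)\rceil\le L$ times for each pair. Hence fewer than $n^2L$ phases are completed, and the report is correct.

Finally, the sets $Q_{ij}$ have at most $K:=2n^2+n^3kL$ elements in total. The half-space \eqref{e-round} is determined by at most $k$ triples $(i,j,c_j^-)$. The half-spaces listed in one phase are distinct, since each excludes a point lying in all the earlier ones. So a phase makes at most $(K+1)^k=(nL)^{O(k)}$ oracle calls. It solves $(nL)^{O(k)}$ explicit systems, each of size $(nL)^{O(k)}$, which gives the stated time.
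\end{proof}

\begin{remark}
Three questions are not settled here. In the range $n\le D\le n^{1+o(1)}$, our bounds place $N(n,D)$ between $\Omega(n^2)$ and $O(n^2\log n)$. For large $n$ and $D$, the leading constants in \eqref{e-const} differ by a factor of about two. Lastly, the algorithms of Theorems~\ref{t-quasi} and~\ref{t-sparse} are not shown to attain the optimal number of calls, and I have not been able to obtain polynomial time for an arbitrary separation oracle.
\end{remark}

\end{document}
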